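\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\dc}{\Sigma^1_1\mbox{-}\mathsf{DC}_0}
\newcommand{\pica}{\Pi^1_1\mbox{-}\mathsf{CA}_0}
\newcommand{\fvp}{\mathrm{FVP}}
\newcommand{\lvp}{\mathrm{LVP}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rest}{{\upharpoonright}}

\title{The spaces on which Ekeland's variational principle is strong}
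\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Duque, Shafer and Yokoyama proved that the localized form of Ekeland's variational principle for continuous functions on $\mathcal C([0,1])$ is equivalent to $\pica$. We show that convex Lipschitz functions already give this equivalence, and we determine exactly which spaces have such strength. Granted the true $\Sigma^1_1$ facts about a space, the principle implies $\pica$ for lower semi-continuous functions if and only if the space is not $\sigma$-compact; for continuous functions if and only if it is not $\sigma$-thin, a condition on metric betweenness; and for convex functions on a Banach space if and only if some face of the unit ball is not weakly compact. In all other cases the principle holds in every $\beta$-model containing the space. For continuous functions it is equivalent to $\aca$ on Hilbert space, and to $\Sigma^1_1$ dependent choice on another explicit space.
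\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics measures a theorem by the set existence axioms that it implies over a weak base theory, $\rca$; see \cite{Simpson}. Most of the classical analysis of continuous functions needs no more than arithmetical comprehension ($\aca$), and very little of it reaches the impredicative system of $\Pi^1_1$-comprehension ($\pica$). Ekeland's variational principle is a notable exception. Our aim is to find out exactly when, and why, it is one.

Let $\X$ be a complete separable metric space. A \emph{potential} is a lower semi-continuous function $f\colon\X\to[0,\infty]$ that is finite somewhere. Continuous potentials are understood to be real-valued, and convex potentials to be continuous.

\begin{Definition}
Given a potential $f$ and a point $x$ with $f(x)<\infty$, put
\[S(x)=\{y\in\X: d(x,y)+f(y)\le f(x)\}.\]
The point $x$ is \emph{critical} if $S(x)=\{x\}$.
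\end{Definition}

The set $S(x)$ is closed, and $y\in S(x)$ implies $S(y)\subseteq S(x)$.

\begin{Theorem}[Ekeland \cite{Ekeland}]
If $f$ is a potential and $f(x_0)<\infty$, then $S(x_0)$ contains a critical point.
\end{Theorem}

As in \cite{FSY}, we call this the \emph{localized variational principle} ($\lvp$), and we call the mere existence of a critical point the \emph{free variational principle} ($\fvp$). The usual parameter $\varepsilon$ has been absorbed into $f$.

Fern\'andez-Duque, Shafer and Yokoyama \cite{FSY} showed that, as the hypotheses vary, these principles are equivalent to $\wkl$, $\aca$ or $\pica$. Their main theorem \cite[Theorem 11.3]{FSY} says that $\pica$ is equivalent to the $\fvp$ on the Baire space, and also to the $\lvp$ for \emph{continuous} potentials on $\mathcal C([0,1])$. For compact spaces they showed that $\aca$ suffices. Later work treats Caristi's theorem \cite{FSTY}, higher-order formulations \cite{Sanders}, and a constructive version on locally compact spaces \cite{Bridges}. To our knowledge, the strength of the continuous $\lvp$ has not been determined even on Hilbert space or on the Baire space.

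We improve the theorem of \cite{FSY} in two directions. First, we shrink the class of functions. For every $\delta>0$, the $\lvp$ for \emph{convex $(1+\delta)$-Lipschitz} potentials on any one of $\mathcal C([0,1])$, $c_0$, $\ell^1$ and $L^1([0,1])$ is equivalent to $\pica$ over $\rca$ (Theorem \ref{thm:pica}). One cannot take $\delta=0$ on $\ell^1$.

Second, we classify all spaces. This requires a geometric notion.

\begin{Definition}\label{def:thin}
For $o\in\X$, write $x\le_o y$ if $d(o,x)+d(x,y)=d(o,y)$. This is a closed partial order. The \emph{shadow} of $x$ is $\Sh_o(x)=\{y:x\le_o y\}$. A set $A\subseteq\X$ is \emph{thin} for $\le_o$ if $\Sh_o(x)\cap A$ is totally bounded for every $x\in A$. The space $\X$ is \emph{$\sigma$-thin} if, for every $o$, it is a countable union of sets that are thin for $\le_o$.
\end{Definition}

No definability is required of the thin sets. By a \emph{face} of a Banach space we mean a set $F_\varphi=\{x:\|x\|=\varphi(x)=1\}$, where $\varphi$ is a linear functional of norm at most $1$. Our main result (Theorem \ref{thm:main}) is that the following conditions are exact.
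\begin{center}
\begin{tabular}{ll}
\emph{Principle on $\X$} & \emph{Condition on $\X$}\\ \hline
$\fvp$ or $\lvp$, all potentials & $\X$ is $\sigma$-compact\\
$\lvp$, continuous or Lipschitz potentials & $\X$ is $\sigma$-thin\\
$\lvp$, convex potentials on a Banach space & every face is weakly compact
\end{tabular}
\end{center}
When the condition holds, the principle is true in every $\beta$-model containing $\X$, and so it does not imply $\pica$. When it fails, the failure has an arithmetically verifiable witness, and $\aca$ proves that the principle implies $\pica$ in the presence of such a witness.

The middle condition depends on the metric and not just on the topology. The continuous $\lvp$ is equivalent to $\aca$ on every nonzero strictly convex Banach space and on the Baire space (Theorem \ref{thm:aca}). Yet every infinite-dimensional separable Banach space can be renormed, with arbitrarily small distortion, so as not to be $\sigma$-thin. One might hope that $\aca$ suffices on every $\sigma$-thin space. This is false: on one such space the principle is equivalent to $\Sigma^1_1$ dependent choice (Theorem \ref{thm:dc}).

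Let us sketch the argument for continuous $f$. If the inequality defining $S(x_0)$ is ever strict, then Ekeland's proof can be run with open sets in $\aca$. Otherwise the critical points in $S(x_0)$ are just its $\le_{x_0}$-maximal elements (\S\ref{sec:cont}). We then prove a dichotomy for closed preorders: either there is an effective cover by thin sets, or there is a configuration that we call a ladder (\S\ref{sec:ladders}). A cover yields critical points in any $\beta$-model (\S\ref{sec:beta}), while a ladder turns maximal elements into leftmost paths (\S\ref{sec:rev}). The results are assembled in \S\ref{sec:conc}.

The proof of the dichotomy is modeled on the $\mathbb G_0$ dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. For the trivial preorder it amounts to Kechris's effective form of Hurewicz's theorem \cite{Kechris}. The diagonalizations in Lemma \ref{lem:notthin} and Proposition \ref{prop:cover} are in the style of Kurepa's classical proof that the well-ordered subsets of $\mathbb Q$ form a non-special tree.

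\section{Subsystems of second-order arithmetic and their $\beta$-models}\label{sec:prelim}

We follow \cite{Simpson} for the formal systems, and \cite[\S\S3--4]{FSY} for codes of spaces, closed sets and functions. The countable dense set coding $\X$ is denoted $X$, and $B(a,r)$ is a \emph{rational ball} if $a\in X$ and $r$ is rational. In $\rca$, a $\Pi^0_1$ property of points defines a closed set, and a Lipschitz function has a code once its sequence of values on $X$ exists \cite[Lemmas 3.7 and 3.8]{FSY}. A code for a potential is an enumeration of pairs $(B,q)$, preserved under formally shrinking the rational ball $B$ and lowering the rational $q$. Its value at $x$ is the supremum of the $q$ paired with balls containing $x$. Throughout, $\delta$ is a positive rational and $t^+=\max\{t,0\}$.

The Baire space $\Nb^\Nb$ carries the ultrametric $2^{-n}$, where $n$ is the first place of disagreement. The \emph{$i$th column} of $p\in\Nb^\Nb$ is $m\mapsto p(\langle i,m\rangle)$. The pairing is increasing in both arguments, so $\langle i,m\rangle\ge i$. A finite or infinite sequence $q$ is \emph{left of} $p$ if, for some $n$, we have $q\rest n=p\rest n$ and $q(n)<p(n)$.

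Over $\rca$, the system $\aca$ is equivalent to the convergence of every decreasing sequence of rationals in $[0,1]$ \cite[Theorem 3.5]{FSY}, and it proves K\"onig's lemma for finitely branching trees. The system $\pica$ is equivalent to the statement that $\{i:T_i\text{ has a path}\}$ exists for every sequence $(T_i)$ of subtrees of $\Nb^{<\Nb}$ \cite[Lemma VI.1.1]{Simpson}. Strictly between the two lies $\dc$, which adds to $\aca$ the scheme
\[\forall n\,\forall P\,\exists Q\ \eta(n,P,Q)\ \to\ \exists Z\,\forall n\ \eta\big(n,(Z_i)_{i<n},Z_n\big)\qquad(\eta\in\Sigma^1_1).\]

A \emph{$\beta$-model} is an $\omega$-model that is correct about $\Sigma^1_1$ statements with parameters from the model. Every $\beta$-model satisfies $\dc$ and is closed under $\Delta^1_1$ definability, and every set belongs to a $\beta$-model in which $\pica$ fails \cite[\S VII.2]{Simpson}. Being a code for a continuous function and being a critical point are $\Pi^1_1$ properties, so they are absolute for $\beta$-models.

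We also use the following facts of effective descriptive set theory. They hold relative to any oracle in which $\X$ is recursively presented, such as the jump of its code.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Disjoint $\Sigma^1_1$ sets are separated by a $\Delta^1_1$ set. If $P$ is $\Pi^1_1$, $D$ is $\Delta^1_1$ and $\forall x\in D\,\exists n\,P(x,n)$, then some $\Delta^1_1$ function selects such an $n$. Injective recursive images of $\Delta^1_1$ sets are $\Delta^1_1$. The $\Delta^1_1$ sets have a $\Pi^1_1$ set of indices, on which membership is uniformly $\Sigma^1_1$ and $\Pi^1_1$. See \cite[4B, 4D]{Mosch}.
\item\label{E2} If a property of $\Sigma^1_1$ sets is $\Pi^1_1$ in their indices, then every $\Sigma^1_1$ set with the property lies in a $\Delta^1_1$ set with the property \cite[\S1]{HMS}.
\item\label{E3} There is a $\Sigma^1_1$ set $\Omega\subseteq\X$ that meets every nonempty $\Sigma^1_1$ set, such that the $\Sigma^1_1$ subsets of $\Omega$ form a clopen basis for a Polish topology on $\Omega$. This is the Gandy--Harrington topology; see \cite[\S2.2]{Lecomte}.
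\end{enumerate}

\section{Critical points of continuous functions}\label{sec:cont}

Say that $x_0$ \emph{has slack} if $d(x_0,y)+f(y)<f(x_0)$ for some $y$. The following is a variant of \cite[Theorem 7.5]{FSY}, which in turn goes back to Br\'ezis and Browder \cite{BB}.

\begin{Lemma}[$\aca$]\label{lem:slack}
If $f$ is a continuous potential and $x_0$ has slack, then $S(x_0)$ contains a critical point.
\end{Lemma}

\begin{proof}
We define nonempty open sets $U_n=\{x:d(a_n,x)+f(x)<c_n\}$, starting from $a_0=x_0$ and $c_0=f(x_0)$. Note that $x\in U_n$ implies $S(x)\subseteq U_n$. Given $U_n$, take the first $a_{n+1}\in X\cap U_n$ such that $f(a_{n+1})\le f(b)+2^{-n}$ for all $b\in X\cap U_n$. By continuity this inequality holds for all $b\in U_n$. Then take the first rational $c_{n+1}$ with
\[f(a_{n+1})<c_{n+1}<\min\{f(a_{n+1})+2^{-n},\ c_n-d(a_n,a_{n+1})\}.\]
This is a recursion on natural numbers with an arithmetical step.

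If $d(a_{n+1},x)+f(x)\le c_{n+1}$, then $x\in U_n$, and hence $d(a_{n+1},x)<2^{1-n}$. So $(a_n)$ converges to a point $x_*$, which is the only point lying in every $U_n$. It follows that $S(x_*)=\{x_*\}$, and $x_*\in U_0\subseteq S(x_0)$.
\end{proof}

If $x_0$ has no slack, then $f(x)=f(x_0)-d(x_0,x)$ on $S(x_0)$, and therefore
\begin{equation}\label{eq:shadow}
S(x)=S(x_0)\cap\Sh_{x_0}(x)\qquad\text{for all }x\in S(x_0).
\end{equation}
Let $\Max(\X)$ be the statement that, for every $o\in\X$, every bounded closed set containing $o$ has a $\le_o$-maximal element.

\begin{Lemma}\label{lem:max}\
\begin{enumerate}[label=(\roman*)]
\item \textup{($\aca$)} $\Max(\X)$ implies the $\lvp$ for continuous potentials on $\X$.
\item \textup{($\rca$)} The $\lvp$ for bounded $(1+\delta)$-Lipschitz potentials on $\X$ implies $\Max(\X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Use Lemma \ref{lem:slack} if $x_0$ has slack. Otherwise apply $\Max(\X)$ to $S(x_0)$ and use \eqref{eq:shadow}.

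(ii) Let $C$ be closed with $o\in C\subseteq B(o,R)$. As in \cite[Lemma 10.7]{FSY}, we penalize leaving $C$. For each ball $B(a,r)$ enumerated into the complement of $C$, say with index $k$, take the function $2^{-k-1}\min\{1,(r-d(a,x))^+\}$, and let $g$ be the sum of these functions. Then $g$ is bounded and $1$-Lipschitz, and its zero set is $C$. Put
\[f(x)=(R-d(o,x))^++\delta g(x).\]
We have $f(o)=R$ and $d(o,x)+f(x)\ge R+\delta g(x)$. Hence $o$ has no slack and $S(o)=C$. By \eqref{eq:shadow}, a critical point in $C$ is $\le_o$-maximal in $C$.
\end{proof}

Recall that a Banach space is \emph{strictly convex} if $\|x+y\|=\|x\|+\|y\|$ with $x\ne0$ forces $y$ to be a nonnegative multiple of $x$.

\begin{Proposition}[$\aca$]\label{prop:easy}
The $\lvp$ holds for continuous potentials on ultrametric spaces and on strictly convex Banach spaces.
\end{Proposition}

\begin{proof}
We verify $\Max(\X)$. We may assume that the closed set $C$ contains a point $x\neq o$. In an ultrametric space, $d(o,y)<d(o,x)+d(x,y)$ for all $y\ne x$, so $x$ is maximal. In a strictly convex space, translate so that $o=0$. The set $\{t\ge1:tx\in C\}$ is nonempty, closed and bounded, so it has a largest element $t$. Since $\Sh_0(tx)=\{sx:s\ge t\}$, the point $tx$ is maximal in $C$.
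\end{proof}

The next result will show that the Lipschitz constant in our reversals cannot be improved.

\begin{Proposition}[$\aca$]\label{prop:l1}
The $\lvp$ holds for $1$-Lipschitz potentials on $\ell^1$.
\end{Proposition}

\begin{proof}
We may assume that $x_0=0$. There is no slack. Moreover $S(0)$ is closed downward under $\le_0$, because $x\le_0y\in S(0)$ gives $f(x)\le f(y)+\|y-x\|=f(0)-\|x\|$. In $\ell^1$, the relation $x\le_0y$ says that each coordinate of $x$ lies between $0$ and the corresponding coordinate of $y$.

Let $(v_n)$ list the nonzero rational multiples of the standard unit vectors, each infinitely often. Put $x_{n+1}=x_n+v_n$ if $x_n\le_0x_n+v_n\in S(0)$, and $x_{n+1}=x_n$ otherwise. This sequence is $\le_0$-increasing and bounded, so it converges to some $x\in S(0)$. Suppose that $x<_0y\in S(0)$. Then some listed $v$ satisfies $x\le_0x+v\le_0y$, and so $x_n\le_0x_n+v\le_0y$ for all $n$. Thus $v$ is added infinitely often, which contradicts boundedness. By \eqref{eq:shadow}, $x$ is critical.
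\end{proof}

Our last example lies beyond $\aca$. Let $t_k=2-2^{1-k}$, let $H=\{t_k:k\in\Nb\}\cup\{2\}$, and let $\D=H\times\Nb^\Nb$ with the max metric.

\begin{Proposition}[$\dc$]\label{prop:Dupper}
The $\lvp$ holds for continuous potentials on $\D$.
\end{Proposition}

\begin{proof}
Let $h$ be the first coordinate, and suppose that $o<_ox<_oy$. The second coordinates of $o$ and $y$ are at distance at most $\max\{d(o,x),d(x,y)\}<d(o,y)$. Hence
\[d(o,x)+d(x,y)=|h(o)-h(y)|\le|h(o)-h(x)|+|h(x)-h(y)|\le d(o,x)+d(x,y).\]
It follows that $h(x)$ is strictly between $h(o)$ and $h(y)$.

Now suppose that a bounded closed set $C\ni o$ has no maximal element. Dependent choice gives $o=x_0<_ox_1<_o\cdots$ in $C$. The sequence $(h(x_n))$ is strictly monotone, so, as $H$ is well-ordered, it increases to $2$. Since $d(x_n,x_m)=|d(o,x_n)-d(o,x_m)|$, the points $x_n$ converge to some $x\in C$, and $h(o)<h(x)=2$. Any $y>_ox$ would have $h(y)>2$, so $x$ is maximal after all. Now apply Lemma \ref{lem:max}.
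\end{proof}

\section{Thin sets and ladders}\label{sec:ladders}

In this section $\le$ is any closed preorder on $\X$. Shadows $\Sh(x)=\{y:x\le y\}$ and thin sets are defined as in Definition \ref{def:thin}. We need two cases: the orders $\le_o$, and the \emph{trivial} preorder, which relates all pairs. For the latter, thin means totally bounded.

\begin{Lemma}\label{lem:notthin}
Let $Z\subseteq\X$ be nonempty, and let $\tau$ be a completely metrizable topology on $Z$ refining the one inherited from $\X$. Suppose that $\Sh(x)\cap U$ is not totally bounded whenever $x\in U\in\tau$. Then $\X$ is not a countable union of thin sets.
\end{Lemma}

\begin{proof}
Let $A_0,A_1,\dots$ be thin. Fix a complete metric for $\tau$. We choose $x_n\in U_n\in\tau$ so that $x_n\le x_{n+1}$, the $\tau$-closure of $U_{n+1}$ lies in $U_n$, and the diameters of the $U_n$ tend to $0$.

If $\Sh(x_n)\cap U_n\cap A_n$ is empty, put $x_{n+1}=x_n$. Otherwise take a point $y$ in this set, and let $K$ be the closure in $\X$ of $\Sh(y)\cap A_n$. As $K$ is compact, there is an $x_{n+1}\in(\Sh(y)\cap U_n)\setminus K$. Choose $U_{n+1}$ disjoint from $K$. In both cases $\Sh(x_{n+1})\cap U_{n+1}\cap A_n=\varnothing$. The limit of $(x_n)$ lies in every $\Sh(x_n)\cap U_n$, and so it lies in no $A_n$.
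\end{proof}

\begin{Definition}[$\rca$]
A \emph{ladder} for $\le$ consists of a nonempty tree $\Lambda\subseteq\Nb^{<\Nb}$ of \emph{nodes}, a natural number called the \emph{digit} of each node other than the root, a point $y_u\in\X$ and a rational $r_u>0$ for each node $u$, and a binary relation $\to$ on nodes, subject to the following.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $r_u\le2^{-|u|-1}$, and $d(y_u,y_v)+r_v\le r_u$ whenever $v$ is a child of $u$.
\item\label{L2} For each node $w$ there is a $\theta>0$ such that, for every $a\in X$, only finitely many children $v$ of $w$ satisfy $d(a,y_v)<r_v+\theta$.
\item\label{L3} Every node has a child with any prescribed digit.
\item\label{L4} If $u\to v$, then $y_u\le y_v$ and $d(y_u,y_v)>r_u+r_v$.
\item\label{L5} If $j$ is less than the digit of $u$, then $u\to v$ for some sibling $v$ of $u$ with digit $j$.
\item\label{L6} If $s\to t$, $u$ is a proper descendant of $s$, and $j<|u|$, then $u\to v$ for some child $v$ of $t$ with digit $j$.
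\end{enumerate}
\end{Definition}

Being a ladder is an arithmetical property. Write $\overline B_u=\{x:d(x,y_u)\le r_u\}$. The \emph{label} $\lambda(u)$ is the sequence of digits on the way from the root to $u$. A path $b$ through $\Lambda$ has a label $\lambda(b)\in\Nb^\Nb$. By \ref{L1}, there is a unique point $y_b$ lying in $\overline B_u$ for all $u$ on $b$. For a tree $T\subseteq\Nb^{<\Nb}$, put $E(T)=\{y_b:\lambda(b)\in[T]\}$.

\begin{Lemma}[$\aca$]\label{lem:ladder}
Fix a ladder.
\begin{enumerate}[label=(\roman*)]
\item For every $x\in\X$ and $m$ there is an $\eta>0$ such that only finitely many nodes $u$ of length $m$ satisfy $d(x,y_u)<r_u+\eta$.
\item The set $E(T)$ is closed. Its complement is the union of the rational balls $B(a,r)$ such that, for some $m$, every node $u$ of length $m$ with $\lambda(u)\in T$ satisfies $d(a,y_u)\ge r_u+r$.
\item If $b$ is a path and $q\in\Nb^\Nb$ is left of $\lambda(b)$, then there is a path $c$ with $\lambda(c)=q$, $y_b\le y_c$ and $y_b\ne y_c$.
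\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Use induction on $m$. By \ref{L1}, if a node satisfies the inequality, then so does its parent. This leaves finitely many possible parents. Decrease $\eta$ below half of each of their constants from \ref{L2}, and approximate $x$ by a point of $X$.

(ii) The balls described clearly miss $E(T)$. Suppose that $x\notin E(T)$. The nodes $u$ with $x\in\overline B_u$ and $\lambda(u)\in T$ form a tree with no path, and it is finitely branching by (i). So for some $m$ it has no node of length $m$. By (i) again, there is an $\eta>0$ with $d(x,y_u)\ge r_u+\eta$ for all $u$ of length $m$ with $\lambda(u)\in T$. Hence $x$ lies in one of the balls described.

(iii) Let $n$ be the first place where $q$ and $\lambda(b)$ differ, and let $u_0=b\rest(n+1)$. By \ref{L5} there is a $v_0$ with $u_0\to v_0$ and $\lambda(v_0)=q\rest(n+1)$. Given $u_i\to v_i$ with $u_i$ on $b$, take a node $u_{i+1}$ on $b$ of length greater than both $|u_i|$ and $q(n+1+i)$. By \ref{L6}, $u_{i+1}\to v_{i+1}$ for a child $v_{i+1}$ of $v_i$ with digit $q(n+1+i)$. The nodes $v_i$ determine a path $c$ with label $q$. As $y_{u_i}\le y_{v_i}$ for all $i$ and $\le$ is closed, $y_b\le y_c$. The two points differ because $\overline B_{u_0}$ and $\overline B_{v_0}$ are disjoint.
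\end{proof}

\begin{Theorem}\label{thm:dich}
Suppose that, relative to an oracle $z$, the space $\X$ is recursively presented and $\le$ is $\Pi^0_1$. Then exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\X$ is the union of its countably many thin $\Sigma^1_1(z)$ subsets.
\item $\X$ is not a countable union of thin sets, and there is a ladder for $\le$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We suppress $z$. A set $A$ is thin if and only if
\[\forall x\in A\ \forall k\ \exists\text{ finite }X'\subseteq X\ \forall y\in A\ \big(x\le y\to\dist(y,X')\le2^{-k}\big).\]
For $\Sigma^1_1$ sets this is $\Pi^1_1$ in the index. By \ref{E2}, the union $N$ of the thin $\Sigma^1_1$ sets equals the union of the thin $\Delta^1_1$ sets, so $N$ is $\Pi^1_1$ by \ref{E1}. Assume that $N\ne\X$. By \ref{E3}, $W=\Omega\setminus N$ is a nonempty $\Sigma^1_1$ set. We claim that
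\begin{equation}\label{eq:star}
\text{if $U\subseteq W$ is $\Sigma^1_1$ and $x\in U$, then $\Sh(x)\cap U$ is not totally bounded.}
\end{equation}
Indeed, the set $P$ of all $x'$ for which $\Sh(x')\cap U$ is not totally bounded is $\Sigma^1_1$. If $x\notin P$, then \ref{E3} gives a $\Sigma^1_1$ set $V$ with $x\in V\subseteq\Omega\setminus P$. But then $U\cap V$ is thin, contrary to $x\notin N$.

Lemma \ref{lem:notthin}, applied to $W$ with the Gandy--Harrington topology, now gives the first half of (ii). It remains to build a ladder.

Call a set \emph{$\theta$-large} if it has arbitrarily large finite subsets with pairwise distances greater than $2\theta$. Such a set contains a point at distance greater than $\theta$ from any given finite set. A set that is not totally bounded is $\theta$-large for some rational $\theta>0$. For $U$ in $\Sigma^1_1$ and rational $\theta$, the set
\[U^\theta=\{x:\Sh(x)\cap U\text{ is $\theta$-large}\}\]
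is $\Sigma^1_1$, and it is closed downward under $\le$.

We create finitely many nodes at each stage. Each node $u$ also receives a $\Sigma^1_1$ set $A_u\subseteq W$ and a rational $\theta_u>0$, so that:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $y_u\in A_u\subseteq B(y_u,r_u)$ and $y_u\in A_u^{\theta_u}$; in particular, $A_u$ is $\theta_u$-large;
\item\label{I2} $A_v\subseteq A_u$ if $v$ is a child of $u$;
\item\label{I3} if $u\to v$, then $u$ and $v$ are created at the same stage, $A_u\subseteq A_v^{\theta_v}$, and $\lambda(v)$ is left of $\lambda(u)$.
\end{enumerate}
For the root, take any point of $W$ and radius $1/2$. Its set is the intersection of $W$ with a small rational ball around this point, and its constant is given by \eqref{eq:star}. Each later stage is assigned a node $w_0$ that already exists and a digit $k$, in such a way that every pair is eventually treated. Call a node \emph{old} if it was created at an earlier stage. Every new node will have an old parent. A stage has three steps.

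\medskip
\noindent\emph{Step 1: nodes, arrows and points.}
Each new child $v$ of a node $w$ will get a point $y_v\in A_w$, and it will be either \emph{primary} or \emph{secondary}. For a primary $v$ we require $y_v$ to be at distance greater than $\theta_w$ from all points chosen before it, and we call $v$ its own \emph{head}. The head of a secondary $v$ will be a primary sibling whose point is at distance less than $\theta_w/4$ from $y_v$.

Begin by creating a primary child of $w_0$ with digit $k$, which is possible by \ref{I1}. Then process each new node $u$, with parent $w$, by the following two rules.
\begin{enumerate}[label=(\alph*)]
\item For each $j$ less than the digit of $u$, create a secondary child $v$ of $w$ with digit $j$ and with the same head as $u$, and set $u\to v$. Take a rational ball $B\ni y_u$ lying within distance less than $\theta_w/4$ of the point of the head. By \eqref{eq:star} we can choose $y_v\ne y_u$ in $\Sh(y_u)\cap A_w\cap B$.
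\item For each arrow $s\to t$ with $s$ a proper ancestor of $u$, and each $j<|u|$, create a primary child $v$ of $t$ with digit $j$, and set $u\to v$. Here $s$ and $t$ are old, and $y_u\in A_w\subseteq A_s\subseteq A_t^{\theta_t}$. So we can choose $y_v$ in $\Sh(y_u)\cap A_t$ as required of a primary node.
\end{enumerate}
Under either rule $\lambda(v)$ is left of $\lambda(u)$; for (b) this is because $\lambda(t)$ is left of $\lambda(s)$. There are finitely many old nodes, and the new digits are bounded by the maximum of $k$ and the lengths of the old nodes. So only finitely many labels can occur at this stage, and chains of new arrows have bounded length. Each node generates finitely many others, so the process stops. The new arrows form a finite tree on the new nodes, and $u\to v$ implies $y_u\le y_v$ and $y_u\ne y_v$.

\medskip
\noindent\emph{Step 2: radii.}
A new node $v$ with parent $w$ has $y_v\in A_w\subseteq B(y_w,r_w)$. We may therefore choose the new radii so small that \ref{L1} and \ref{L4} hold and $r_v<\theta_w/8$.

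\medskip
\noindent\emph{Step 3: sets.}
Work from the leaves of the tree of new arrows toward its root. For a new node $u$ with parent $w$, take a rational ball $B$ with $y_u\in B\subseteq B(y_u,r_u)$, and put
\[A_u=A_w\cap B\cap\bigcap_{u\to v}A_v^{\theta_v}.\]
If $u\to v$, then $y_u\le y_v\in A_v^{\theta_v}$. Hence $y_u\in A_u$, and \eqref{eq:star} provides $\theta_u$. Thus \ref{I1}--\ref{I3} are maintained.

\medskip
This completes the construction. Condition \ref{L3} holds by the assignment of stages, and \ref{L5} and \ref{L6} hold by rules (a) and (b). For \ref{L2}, take $\theta=\theta_w/8$. If a child $v$ of $w$ satisfies $d(a,y_v)<r_v+\theta$, then the point of its head is at distance less than $\theta_w/2$ from $a$. The points of distinct primary children of $w$ are more than $\theta_w$ apart, so all such $v$ have the same head. They were therefore created at a single stage, and there are only finitely many of them.
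\end{proof}

\section{Critical points in $\beta$-models}\label{sec:beta}

Fix a $\beta$-model $M$ and a space $\X$ coded in $M$. In this section $\Sigma^1_1$, $\Pi^1_1$ and $\Delta^1_1$ allow parameters from $M$. Topological notions refer to the true space $\X$, not to $\X\cap M$. Say that $K\subseteq\X$ is \emph{compactly coded} if $M$ contains a code for $K$ as a closed set, together with a sequence of finite sets $X_k\subseteq X$ such that $\dist(x,X_k)\le2^{-k}$ for all $x\in K$.

\begin{Lemma}\label{lem:compact}\
\begin{enumerate}[label=(\roman*)]
\item Every totally bounded $\Sigma^1_1$ set is contained in a compactly coded set.
\item Every compact $\Delta^1_1$ set is compactly coded.
\item Let $K$ be compactly coded, and let a closed set $C$ and a potential $f$ be coded in $M$. If $f$ is finite somewhere on $K\cap C$, then its minimum on $K\cap C$ is attained at a point of $M$.
\end{enumerate}
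\end{Lemma}

\begin{proof}
(i) Being a $2^{-k}$-net for a $\Sigma^1_1$ set is $\Pi^1_1$. So \ref{E1} gives a $\Delta^1_1$ sequence $(X_k)$ of finite nets, and this sequence belongs to $M$. Take $K=\{x:\forall k\ \dist(x,X_k)\le2^{-k}\}$.

(ii) Let $K$ be such a set. Nets are obtained as in (i). The set $I$ of rational balls missing $K$ is $\Pi^1_1$, and these balls cover $\X\setminus K$. By \ref{E1}, a $\Delta^1_1$ function assigns to each $x\notin K$ a ball in $I$ containing $x$. Its range is a $\Sigma^1_1$ subset of $I$, so by separation it lies in a $\Delta^1_1$ subset of $I$. This subset codes $K$.

(iii) By K\"onig's lemma applied to the nets, the statement that $K\cap C\cap\{f\le q\}$ is nonempty is arithmetical in the codes, uniformly in the rational $q$. So the minimum value $\mu$ belongs to $M$. The closed set $K\cap C\cap\{f\le\mu\}$ is nonempty and coded in $M$, and hence it has a point in $M$.
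\end{proof}

\begin{Proposition}\label{prop:cover}
Let $f\in M$ be a potential, and let $x_0\in M$ satisfy $f(x_0)<\infty$. Suppose that $S(x_0)$ is covered by $\Sigma^1_1$ sets $A_0,A_1,\dots$ such that $S(x)\cap A_n$ is totally bounded whenever $x\in S(x_0)\cap A_n$. Then $S(x_0)\cap M$ contains a critical point.
\end{Proposition}

\begin{proof}
Suppose not. We choose points $x_{n+1}\in S(x_n)\cap M$ with $S(x_{n+1})\cap A_n=\varnothing$. The sequence itself need not belong to $M$.

If $S(x_n)\cap A_n$ is empty, put $x_{n+1}=x_n$. Otherwise this $\Sigma^1_1$ set has an element $y\in M$. By Lemma \ref{lem:compact}, there are a compactly coded $K\supseteq S(y)\cap A_n$ and a point $y'\in M$ minimizing $f$ on $K\cap S(y)$. As $y'$ is not critical, $M$ contains a point $x_{n+1}\in S(y')$ other than $y'$. Every $x\in S(x_{n+1})$ lies in $S(y)$ and has $f(x)<f(y')$. So $x\notin K$, and hence $x\notin A_n$.

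Since $d(x_n,x_m)\le f(x_n)-f(x_m)$ for $n\le m$, the sequence converges in $\X$. Its limit lies in every $S(x_n)$. It is therefore a point of $S(x_0)$ outside every $A_n$, which is a contradiction.
\end{proof}

\begin{Theorem}\label{thm:upper}
The model $M$ satisfies the $\lvp$ on $\X$
\begin{enumerate}[label=(\roman*)]
\item for all potentials, if $\X$ is $\sigma$-compact;
\item for continuous potentials, if $\X$ is $\sigma$-thin;
\item for convex potentials, if $\X$ is a Banach space whose faces are weakly compact.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Theorem \ref{thm:dich}, applied to the trivial preorder with an oracle from $M$, covers $\X$ by countably many totally bounded $\Sigma^1_1$ sets. Now use Proposition \ref{prop:cover}.

(ii) Let $f,x_0\in M$. By Lemma \ref{lem:slack}, we may assume that $x_0$ has no slack. Theorem \ref{thm:dich}, with an oracle from $M$, covers $\X$ by countably many $\Sigma^1_1$ sets that are thin for $\le_{x_0}$. By \eqref{eq:shadow}, Proposition \ref{prop:cover} applies.

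(iii) We may assume that $x_0=0$ and that there is no slack, so that $f(0)-f(x)\le\|x\|$ for all $x$. The left side is concave. By the sandwich form of the Hahn--Banach theorem, there is a linear functional $\varphi_0$ with
\[f(0)-f(x)\le\varphi_0(x)\le\|x\|\qquad\text{for all }x.\]
Also choose functionals $\varphi_1,\varphi_2,\dots$ of norm at most $1$ such that each $a\in X$ has $\varphi_i(a)=\|a\|$ for some $i$. These functionals separate points. All the requirements can be checked on $X$, so they are arithmetical, and we can find $(\varphi_i)$ in $M$.

On $S(0)$ we have $\varphi_0(x)=\|x\|\le f(0)$. Thus $S(0)$ is a closed convex subset of the weakly compact set $\{0\}\cup[0,f(0)]\cdot F_{\varphi_0}$, and so it is weakly compact. The map $\Phi=(\varphi_i)\colon\X\to\Rb^\Nb$ is injective and weakly continuous. Hence $\Phi[S(0)]$ is compact, and it is $\Delta^1_1$ by \ref{E1}. By Lemma \ref{lem:compact}, applied in $\Rb^\Nb$, the maximum $\mu$ of the first coordinate on this set belongs to $M$. So the nonempty closed set $\{x\in S(0):\|x\|=\mu\}$ has a point in $M$. This point has maximal norm in $S(0)$, and it is critical by \eqref{eq:shadow}.
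\end{proof}

\section{Reversals of the variational principle}\label{sec:rev}

We begin with ladders. The weights in the second part of the proof are those of \cite[Proposition 9.5]{FSY}.

\begin{Proposition}[$\aca$]\label{prop:ladderrev}\
\begin{enumerate}[label=(\roman*)]
\item If there is a ladder for $\le_o$ for some $o\in\X$, then $\Max(\X)$ implies $\pica$.
\item If there is a ladder for the trivial preorder, then the $\fvp$ on $\X$ implies $\pica$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(T_i)$ be a sequence of trees. Let $T$ be a tree whose paths are the $p$ such that, for each $i$, the $i$th column of $p$ either is constantly $1$ or consists of $0$ followed by a path through $T_i$. Say that $p\in[T]$ \emph{errs at $i$} if $T_i$ has a path but $p(\langle i,0\rangle)=1$. In that case, replacing the $i$th column gives a $p'\in[T]$ with $p'(\langle i,0\rangle)=0$. This $p'$ is left of $p$, and $p'\rest i=p\rest i$. It suffices to find a path through $T$ that never errs. Note that $E(T)\neq\varnothing$ by \ref{L3}.

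(i) The set $C=E(T)\cup\{o\}$ is bounded, and it is closed by Lemma \ref{lem:ladder}(ii). Let $x$ be $\le_o$-maximal in $C$. Since $o$ is the least element of $C$ and $E(T)\ne\varnothing$, we have $x=y_b$ for some $b$ with $p=\lambda(b)\in[T]$. If $p$ erred, then Lemma \ref{lem:ladder}(iii), applied to $p'$, would give a point of $C$ strictly above $x$.

(ii) For a finite or infinite sequence $p$, let $g(p)=\sum\{2^{-i}:p(\langle i,0\rangle)=1\}$. For rational $q\ge0$, let $T^q=\{\sigma\in T:g(\sigma)\le q\}$. Define
\[f(x)=\inf\{q\ge0:x\in E(T^q)\},\]
where $\inf\varnothing=\infty$. To code $f$, enumerate $(B,q)$ if $q\le0$ or if $B$ is one of the balls that Lemma \ref{lem:ladder}(ii) gives for $T^q$. As $f$ is finite on $E(T)$, it is a potential.

Let $x$ be critical. Consider the nodes $u$ with $x\in\overline B_u$, $\lambda(u)\in T$ and $g(\lambda(u))\le f(x)$. Only finitely many balls of each level contain $x$, and $x\in E(T^q)$ for all $q>f(x)$. So these nodes form a finitely branching tree that meets every level. Let $b$ be a path through it, and let $p=\lambda(b)$. Then $y_b=x$, $p\in[T]$ and $g(p)\le f(x)$.

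Suppose that $p$ errs at $i$. By \ref{L3} there is a path $c$ through $b\rest i$ with label $p'$. Then $d(x,y_c)\le2^{-i}$ and $f(y_c)\le g(p')\le f(x)-2^{-i}$. This contradicts that $x$ is critical.
\end{proof}

Next we consider convex potentials. They give $\aca$ already in dimension one.

\begin{Proposition}[$\rca$]\label{prop:specker}
The $\lvp$ for convex $(1+\delta)$-Lipschitz potentials on any nonzero Banach space, or on $[0,1]$, implies $\aca$.
\end{Proposition}

\begin{proof}
Let $e$ be a unit vector, with $e=1$ in the case of $[0,1]$. Let $(c_n)$ be a decreasing sequence of rationals in $[0,1]$, and let $I_n=\{te:0\le t\le c_n\}$. The functions $\dist(x,I_n)$ are convex, $1$-Lipschitz and uniformly computable. Put
\[f(x)=\|x-e\|+\delta\sum_n2^{-n-1}\dist(x,I_n).\]
Since $f(0)=1\le\|x\|+\|x-e\|$, we have $S(0)=\bigcap_nI_n$, and on this set $f(te)=1-t$. If $te\in S(0)$ is critical, then $t$ is the greatest lower bound of $(c_n)$.
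\end{proof}

\begin{Definition}[$\rca$]
A sequence $(e_k)$ in a Banach space is a \emph{flat basic sequence} if there is a constant $\kappa$ such that, for all rationals $c_k$ and all $m\le n$,
\[\Big\|\sum_{k<m}c_ke_k\Big\|\le\kappa\Big\|\sum_{k<n}c_ke_k\Big\|,\qquad\text{and}\qquad\Big\|\sum_{k<n}c_ke_k\Big\|=\sum_{k<n}c_k\ \text{ if all }c_k\ge0.\]
\end{Definition}

This property is arithmetical. Such sequences are a special case of the wide-$(s)$ sequences studied in \cite{Rosenthal}. Convex sets built from trees and basic sequences occur, for a different purpose, in \cite{Ostrovskii}.

\begin{Proposition}[$\aca$]\label{prop:convex}
If a Banach space $\X$ contains a flat basic sequence, then the $\lvp$ for convex $(1+\delta)$-Lipschitz potentials on $\X$ implies $\pica$.
\end{Proposition}

\begin{proof}
Let $\mathcal Y$ be the closed span of the sequence. Each $y\in\mathcal Y$ has an expansion $\sum_ka_k(y)e_k$, where the $a_k$ are linear functionals of norm at most $2\kappa$. Splitting a finite combination into its positive and negative parts shows that $|\sum c_k|\le\|\sum c_ke_k\|$. So $\varphi(y)=\sum_ka_k(y)$ is a functional of norm at most $1$ on $\mathcal Y$, and $\varphi(y)=\|y\|$ when all coordinates of $y$ are nonnegative.

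Let $(T_i)$ be a sequence of trees. Rename the indices $k$ as pairs $(i,\sigma)\in\Nb\times\Nb^{<\Nb}$. Let $C$ be the set of $y\in\mathcal Y$ that satisfy, for all $i$, $\sigma$ and $m$,
\begin{gather}
a_{i,\sigma}(y)\ge0,\qquad a_{i,\varnothing}(y)\le2^{-i},\qquad a_{i,\sigma}(y)\le0\ \text{ if }\sigma\notin T_i,\label{eq:c1}\\
\sum_{j<m}a_{i,\sigma^\smallfrown j}(y)\le\tfrac12a_{i,\sigma}(y),\label{eq:c2}\\
2\sum_{i<m}a_{i,\varnothing}(y)\le\varphi(y).\label{eq:c3}
\end{gather}
For $y\in C$, conditions \eqref{eq:c1} and \eqref{eq:c2} give
\[\sum_{|\sigma|=n}a_{i,\sigma}(y)\le2^{-n}a_{i,\varnothing}(y),\qquad\text{and hence}\qquad\|y\|=\varphi(y)\le2\sum_ia_{i,\varnothing}(y)\le4.\]
Condition \eqref{eq:c3} then forces $\sum_ja_{i,\sigma^\smallfrown j}(y)=\frac12a_{i,\sigma}(y)$ for all $i$ and $\sigma$. So each node with a positive coordinate has a child with a positive coordinate. It follows that
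\begin{equation}\label{eq:path}
\text{if $y\in C$ and $a_{i,\varnothing}(y)>0$, then $T_i$ has a path.}
\end{equation}

After rescaling, list the inequalities defining $C$ as $\psi_j(y)\le c_j$, where $\psi_j$ is linear, $\|\psi_j\|\le1$ and $c_j\ge0$. For $y\in\mathcal Y$ and $x\in\X$, define
\begin{align*}
G(y)&=(4-\varphi(y))^++\frac\delta2\sum_j2^{-j-1}(\psi_j(y)-c_j)^+,\\
f(x)&=\inf_{y\in\mathcal Y}\big(G(y)+(1+\delta)\|x-y\|\big).
\end{align*}
The function $G$ is convex and $(1+\delta/2)$-Lipschitz. Hence $f$ is a convex $(1+\delta)$-Lipschitz potential extending $G$. It has a code because the infimum may be taken over finite rational combinations of the basis.

We have $f(0)=4$ and $G(y)+\|y\|\ge4$, with equality exactly on $C$. Also
\[f(x)+\|x\|\ge\inf_{y\in\mathcal Y}\big(G(y)+\|y\|+\delta\|x-y\|\big)\ge4+\delta\,\dist(x,\mathcal Y).\]
Therefore $S(0)=C$, and $f=4-\varphi$ on $C$.

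Let $x\in C$ be critical. Suppose that $T_i$ has a path $p$ but $a_{i,\varnothing}(x)=0$. Then $a_{i,\sigma}(x)=0$ for all $\sigma$, and the point
\[y=x+\sum_n2^{-i-n}e_{i,p\rest n}\]
satisfies \eqref{eq:c1}--\eqref{eq:c3}. Moreover $\|y-x\|=2^{1-i}=f(x)-f(y)$, which is a contradiction. Together with \eqref{eq:path}, this shows that $\{i:T_i\text{ has a path}\}=\{i:a_{i,\varnothing}(x)>0\}$, and the latter set exists.
\end{proof}

We finish with two spaces built from the Baire space. The \emph{Hamming metric} on $\Nb^\Nb$ is $\sum\{2^{-n}:p(n)\ne q(n)\}$. It differs from the usual metric by a factor of at most $2$.

\begin{Proposition}[$\rca$]\label{prop:examples}\
\begin{enumerate}[label=(\roman*)]
\item For $\Nb^\Nb$ with the Hamming metric, $\Max(\Nb^\Nb)$ implies $\pica$.
\item The $\lvp$ for continuous potentials on $\D$ implies $\dc$.
\end{enumerate}
\end{Proposition}

\begin{proof}
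(i) Let $o$ be the zero sequence. Then $p\le_oq$ if and only if $q$ agrees with $p$ wherever $p$ is nonzero. Given trees $(T_i)$, let $C$ be the closed set of all $p$ whose $i$th column, for each $i$, either is zero or is obtained by adding $1$ to each entry of a path through $T_i$. If $p$ is maximal in $C$, then $T_i$ has a path exactly when $p(\langle i,0\rangle)\ne0$.

(ii) Applying the hypothesis to potentials that ignore the first coordinate gives the $\fvp$ for continuous potentials on the Baire space. This implies $\aca$ by \cite[Proposition 9.2]{FSY}. We also have $\Max(\D)$, by Lemma \ref{lem:max}.

Suppose that $\forall n\,\forall P\,\exists Q\ \eta(n,P,Q)$, where $\eta$ is $\Sigma^1_1$. By the normal form theorem \cite[Lemma V.1.4]{Simpson}, $\eta$ asserts the existence of a function satisfying a $\Pi^0_1$ condition. Read the $k$th column of $p\in\Nb^\Nb$ as a set $Z_k$ paired with a function. Let $\rho(k,p)$ be the $\Pi^0_1$ statement that this function witnesses $\eta(k,(Z_i)_{i<k},Z_k)$. It depends only on columns $0,\dots,k$, and it can always be made true by changing column $k$. Let $o=(0,\bar0)$ and
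\[C=\{o\}\cup\{(t,p)\in\D:t\ge1\text{ and }\forall k\,(t_k<t\to\rho(k,p))\}.\]
This set is closed and bounded, and $d(o,(t,p))=t$ on $C$.

Given $(t_k,p)\in C$, change column $k$ to get a $q$ satisfying $\rho(k,q)$. Then $d(p,q)\le2^{-k}=t_{k+1}-t_k$, so $(t_k,p)<_o(t_{k+1},q)\in C$. A maximal element of $C$ therefore has the form $(2,p)$, and $p$ codes the required $Z$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We now put the pieces together, starting with the classification. Recall that $\pica$ proves the full $\lvp$ \cite[Theorem 11.3]{FSY}, so only models in which $\pica$ fails are of interest.

\begin{Theorem}\label{thm:main}
Let $M$ be a $\beta$-model that does not satisfy $\pica$, and let $\X$ be a complete separable metric space coded in $M$.
\begin{enumerate}[label=(\alph*)]
\item $M$ satisfies the $\fvp$ on $\X$ if and only if it satisfies the $\lvp$ on $\X$, if and only if $\X$ is $\sigma$-compact.
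\item $M$ satisfies the $\lvp$ for continuous potentials on $\X$ if and only if $\X$ is $\sigma$-thin.
\item If $\X$ is a Banach space, then $M$ satisfies the $\lvp$ for convex potentials on $\X$ if and only if every face of $\X$ is weakly compact.
\end{enumerate}
Items (b) and (c) remain true if the potentials are required to be $(1+\delta)$-Lipschitz.
\end{Theorem}

\begin{proof}
The geometric conditions are sufficient by Theorem \ref{thm:upper}.

If $\X$ is not $\sigma$-compact, then Theorem \ref{thm:dich} gives a ladder for the trivial preorder. If $\X$ is not $\sigma$-thin, then it gives a point $o$ and a ladder for $\le_o$.

Suppose that a face $F_\varphi$ is not weakly compact. By a theorem of Kadec and Pe\l czy\'nski \cite[Theorem 1.5.6]{AK}, a bounded set that is bounded away from $0$ and is not relatively weakly compact contains a basic sequence. Since $F_\varphi$ is weakly closed, it contains a basic sequence. This sequence is flat, because $F_\varphi$ is a convex set of unit vectors.

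In each of the three cases, the existence of the witness is a $\Sigma^1_1$ statement about the code of $\X$, so $M$ contains a witness. By Propositions \ref{prop:ladderrev} and \ref{prop:convex} and Lemma \ref{lem:max}(ii), the corresponding principle would imply $\pica$ in $M$. It therefore fails in $M$.
\end{proof}

The same proof gives a syntactic version. Let $\mathsf T$ be $\aca$ together with all true $\Sigma^1_1$ sentences.

\begin{Corollary}
Let $\X$ be computably coded. Each principle in Theorem \ref{thm:main} is equivalent to $\pica$ over $\mathsf T$ if and only if the corresponding geometric condition fails.
\end{Corollary}

\begin{proof}
If the condition fails, then the existence of a witness is an axiom of $\mathsf T$. If it holds, then any $\beta$-model in which $\pica$ fails satisfies both $\mathsf T$ and the principle.
\end{proof}

For Banach spaces, thinness is closely tied to the faces. Recall that a norm is \emph{smooth} if each nonzero vector has a unique norming functional.

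\begin{Corollary}
Let $\X$ be a separable Banach space.
\begin{enumerate}[label=(\roman*)]
\item If $\X$ is $\sigma$-thin, then its faces are compact. The converse holds if the norm is smooth.
\item If $\X$ is infinite-dimensional, then it has equivalent norms that are $\sigma$-thin and equivalent norms that are not. Both kinds occur with distortion arbitrarily close to $1$.
\item $\X$ is reflexive if and only if, for every equivalent norm, the $\lvp$ for convex potentials holds in all $\beta$-models containing a code for the renormed space.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) By translation it suffices to consider $o=0$. Suppose that $F_\varphi$ is not compact, and let $Z=\{x:\varphi(x)=\|x\|\}$. For $x\in Z$ and $t>0$ we have $x+tF_\varphi\subseteq Z\cap\Sh_0(x)$. So Lemma \ref{lem:notthin} applies to $Z$ with the norm topology. Conversely, suppose that the norm is smooth and that $0\ne x\le_0y$. A norming functional of $y$ also norms $x$ and $y-x$. Hence $\Sh_0(x)\subseteq x+[0,\infty)\cdot F_\varphi$, where $\varphi$ is the norming functional of $x$. If the faces are compact, then the sets $\{0\}$ and $\{x:0<\|x\|\le n\}$ are thin.

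(ii) Let $\eta>0$, and let $(\varphi_i)$ be norm-one functionals that separate points. The norm
\[\|x\|+\eta\Big(\sum_i2^{-i-1}\varphi_i(x)^2\Big)^{1/2}\]
is strictly convex. The shadows of its nonzero points are rays, so it is $\sigma$-thin. The norm $\max\{\|x\|,(1+\eta)|\varphi_0(x)|\}$ has a face containing a ball of an affine hyperplane, so it is not $\sigma$-thin by (i).

(iii) In a reflexive space every face is weakly compact. In a nonreflexive space the face found in (ii) is not. Now apply Theorem \ref{thm:main}(c).
\end{proof}

For specific spaces no parameters are needed, and we obtain equivalences over $\rca$.

\begin{Theorem}\label{thm:pica}
Over $\rca$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\pica$;
\item the $\lvp$ for convex $(1+\delta)$-Lipschitz potentials on any one of $\mathcal C([0,1])$, $c_0$, $\ell^1$ and $L^1([0,1])$;
\item the $\lvp$ for bounded $(1+\delta)$-Lipschitz potentials on $\Nb^\Nb$ with the Hamming metric.
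\end{enumerate}
\end{Theorem}

\begin{proof}
Item (a) implies the others by \cite[Theorem 11.3]{FSY}. Item (c) implies (a) by Lemma \ref{lem:max} and Proposition \ref{prop:examples}. For (b), Propositions \ref{prop:specker} and \ref{prop:convex} reduce us to exhibiting a flat basic sequence.

In $\ell^1$ take the standard unit vectors, and in $L^1([0,1])$ take the normalized indicator functions of disjoint intervals. In $c_0$, let $e_k$ consist of $k+1$ ones followed by zeros. In $\mathcal C([0,1])$, let $e_k$ be $0$ on $[0,2^{-k-1}]$, $1$ on $[2^{-k},1]$, and linear in between. In the last two cases $\|\sum c_ke_k\|=\max_j|\sum_{k\ge j}c_k|$, so the sequence is flat and basic with $\kappa=2$.
\end{proof}

By Proposition \ref{prop:l1}, the constant $1+\delta$ in (b) cannot be replaced by $1$ for $\ell^1$. For a constant below $1$, every point of every space is critical.

\begin{Theorem}\label{thm:aca}
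Over $\rca$, the system $\aca$ is equivalent to the $\lvp$ for continuous potentials on each of the following:
\begin{enumerate}[label=(\alph*)]
\item any nonzero strictly convex Banach space, such as $\ell^2$;
\item the Baire space with its usual metric;
\item the interval $[0,1]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The upper bounds are Proposition \ref{prop:easy} and, for $[0,1]$, the compact case \cite[Theorem 11.2]{FSY}. The reversals are Proposition \ref{prop:specker} and, for the Baire space, \cite[Proposition 9.2]{FSY}.
\end{proof}

\begin{Theorem}\label{thm:dc}
Over $\rca$, the $\lvp$ for continuous potentials on $\D$ is equivalent to $\dc$.
\end{Theorem}

\begin{proof}
Combine Propositions \ref{prop:Dupper} and \ref{prop:examples}.
\end{proof}

By Theorems \ref{thm:main} and \ref{thm:dc}, the space $\D$ is $\sigma$-thin, although its continuous $\lvp$ is not provable in $\aca$. So Theorem \ref{thm:main}(b) fails for arbitrary $\omega$-models of $\aca$. We have not identified the weakest theory that proves the continuous $\lvp$ for all spaces having no ladder for any $\le_o$. That statement implies $\dc$ in $\omega$-models and holds in every $\beta$-model. Its exact strength remains open.

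\end{document}
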